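\documentclass{llncs}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Order-preserving pattern matching\\ with $k$ errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In order-preserving pattern matching with $k$ errors, we look for the fragments of a text of length $n$ that become order-isomorphic to a pattern of length $m$ once at most $k$ elements, at arbitrary positions, are removed from each of the two. The problem is NP-hard, and Gawrychowski and Uznański (Theor. Comput. Sci., 2016) asked whether it can be solved in $\bigo(nf(k))$ time. We reach this bound up to a polylogarithmic factor, with a randomized algorithm running in $k^{\bigo(k)}\,n\polylog m$ time. Comparing two sequences of length at most $m$ takes only $\bigo(m\log m)+k^{\bigo(k)}$ time. In particular, permutation pattern matching is fixed-parameter tractable in the difference between the lengths of the text and the pattern. Under the Exponential Time Hypothesis, $k^{\bigo(k)}$ cannot be replaced by $2^{o(k)}$.
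\end{abstract}

\section{Introduction}

In \emph{order-preserving pattern matching}~\cite{Kim,Kubica}, a fragment of a numeric text matches the pattern if the elements of the two compare in the same way. The exact problem is no harder than sorting the pattern and scanning the text once. Gawrychowski and Uznański~\cite{GU} initiated the study of its approximate versions. They solved the version with $k$ \emph{mismatches}, where the same $k$ positions are ignored in the fragment and in the pattern, in $\bigo(n(\log\log m+k\log\log k))$ time for a text of length $n$ and a pattern of length $m$. Practical filters for this version were later given in~\cite{Chhabra}.

The same paper defines the version with $k$ \emph{errors}, where the removed positions are chosen independently in the fragment and in the pattern. This is the counterpart of the edit distance, and it is what one needs when measurements can be lost or duplicated. It generalizes permutation pattern matching, so it is NP-hard~\cite{Bose}. The closing question of~\cite{GU} is whether it nevertheless admits an $\bigo(nf(k))$ time algorithm with an exponential $f$.

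Trying all choices of the removed elements takes $m^{\bigo(k)}$ time per position. We are not aware of an earlier algorithm in which the exponent of $m$ does not grow with $k$, even for a single position and with removals on one side only. The known algorithms for permutation pattern matching are exponential in the length of the pattern~\cite{GM}, the number of monotone runs in the text~\cite{BL}, or the length of the text~\cite{BKM}, and all of these can be large when $k=1$. A longest common pattern of two permutations can be found in polynomial time if one of them is separable~\cite{BR}. For the coarser relation of Cartesian tree matching, dynamic programming handles errors in polynomial time~\cite{KimHan}, and faster algorithms are known for substitutions~\cite{CEM}. This approach is not available to us, because a decision made at one end of a sequence constrains comparisons with the other end.

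We show that order-preserving pattern matching with $k$ errors can be solved, with high probability, in $k^{\bigo(k)}\,n\polylog m$ time. This answers the question of~\cite{GU} up to the polylogarithmic factor, whose exponent is an absolute constant. For a single pair of sequences the exponential term becomes additive: the time is $\bigo(m\log m)+k^{\bigo(k)}$. A deterministic variant takes $k^{\bigo(k)}m\polylog m$ time. Hence both permutation pattern matching and the longest common pattern problem are fixed-parameter tractable in the number of unused elements. Repeated elements are allowed in all these results. We also check that the dependence on $k$ is optimal up to the factor $\log k$ in the exponent, assuming the Exponential Time Hypothesis (ETH).

We rely on several established ideas. As in~\cite{GU}, a window slides over the text, and each position is handled through a few queries to a dynamic structure. Ours uses Karp--Rabin fingerprints~\cite{KR}. That two different alignments force periodicity is a recurring theme in approximate string matching, see e.g.~\cite{CKW}. Improving a partial solution by comparing it with an unknown optimal one is in the spirit of iterative compression~\cite{RSV}, and our last step is integer programming in low dimension~\cite{Kannan}.

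\section{Overview of the algorithm}

We draw the pattern and the current fragment as sets of points, with one point in every row and every column. An occurrence then consists of an alignment of the columns and an alignment of the rows which agree on every point (Lemma~\ref{lem:solution}). Each alignment is described by $\bigo(k)$ breakpoints. The difficulty is that every breakpoint has up to $m$ possible locations.

The basic observation is Lemma~\ref{lem:regular}: wherever two different pairs of alignments both work, the points form a few arithmetic progressions. A wrong choice of shifts can therefore survive only in rows that have a short description. Using the queries of Lemma~\ref{lem:queries}, we find in Lemmas~\ref{lem:learn} and~\ref{lem:initial} an initial guess that works for all points except those in $\poly(k)$ progressions.

The remaining points are then repaired in $\bigo(k^2)$ rounds, from the bottom up. In each round, the current guess and an unknown solution divide both axes into $\bigo(k)$ cells. Starting from the breakpoints of the guess, we follow progressions to their ends, and so find a position in some of these cells. There are only $k^{\bigo(k)}$ ways of doing this (Lemmas~\ref{lem:segments} and~\ref{lem:closed}). The central Lemma~\ref{lem:hybrid} shows that once no further cell can be reached, each of the other cells either lies in the explored progressions or can be left as it is. Some breakpoints may still be anywhere along a progression. By Lemmas~\ref{lem:modulus} and~\ref{lem:extend}, they can be found with integer programs in $\bigo(k)$ variables.

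Until Section~\ref{sec:ties}, the elements of each sequence are distinct. That section removes the assumption, and Section~\ref{sec:lower} contains the lower bound.

\section{Preliminaries}

Sequences $a$ and $b$ of equal length are \emph{order-isomorphic} if $a_i\le a_j\Leftrightarrow b_i\le b_j$ for all $i,j$. We write $a\approx_k b$ if at most $k$ elements can be removed from $a$, and at most $k$ from $b$, so that what remains is order-isomorphic. For example, $(2,5,1,4,3)\approx_1(4,1,3,2,5)$, as both contain a copy of $(4,1,3,2)$. In \emph{order-preserving pattern matching with $k$ errors} we have to report all $i$ with $(p_1,\ldots,p_m)\approx_k(t_i,\ldots,t_{i+m-1})$.

We use the word RAM with $\Theta(\log n)$-bit words, and the input elements are only compared with each other. We assume $k\ge1$, reading $\poly(k)$ and $k^{\bigo(k)}$ as constants when $k=1$, and we write $[m]=\{1,\ldots,m\}$.

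Let $a$ and $b$ have lengths $m$ and $m'$, where $|m-m'|\le k$. Let $A\subseteq[m]^2$ contain the point $(x,y)$ when $a_x$ is the $y$-th smallest element of $a$. We call $x$ the \emph{column} and $y$ the \emph{row} of this point, and write $x=x_A(y)$. The set $B$ and the function $x_B$ are defined in the same way for $b$. A \emph{position} is a row or a column of $A$.

A \emph{shift function} assigns to every element of $[m]$ an integer from $[-k,k]$ or the symbol $\bot$, meaning ``removed''. Its \emph{pieces} are the maximal intervals on which it is constant. We require that there are at most $3k+1$ pieces, and that every $\bot$-piece has length at most $k$. The first and the last element of a piece are \emph{borders}, and the half-integer between two consecutive pieces is a \emph{cut}.

A shift function $\varphi$ is an \emph{alignment} if $x\mapsto x+\varphi(x)$, defined where $\varphi(x)\ne\bot$, is a strictly increasing map into $[m']$ that leaves at most $k$ elements of $[m]$ and at most $k$ elements of $[m']$ unmatched. Every such map arises from a shift function. Indeed, it has at most $2k+1$ integer pieces, since an unmatched element separates any two consecutive ones. Being an alignment depends only on the sequence of values of the pieces and on the lengths of the $\bot$-pieces, because these determine how many elements of either set are skipped before, between and after the integer pieces.

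A \emph{guess} is a pair $(\alpha,\beta)$ of shift functions, $\alpha$ for the columns and $\beta$ for the rows. It \emph{satisfies} a point $(x,y)\in A$, or the row $y$, if either $\alpha(x)=\beta(y)=\bot$, or both values are integers and $(x+\alpha(x),y+\beta(y))\in B$. A \emph{solution} is a pair of alignments satisfying all rows.

\begin{lemma}\label{lem:solution}
$a\approx_k b$ iff there is a solution.
\end{lemma}

\begin{proof}
An isomorphism between two subsequences is the same as a partial bijection between $A$ and $B$ that is increasing in both coordinates. Its two projections form a solution, and every solution defines such a bijection.
\qed
\end{proof}

Whenever a solution exists we fix one, $f=(\alpha^*,\beta^*)$, for the analysis. The algorithm does not know it. Since $B$ has one point in every row and column, any point $(x,y)$ satisfied by a guess $(\alpha,\beta)$ has the property
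\begin{equation}\label{eq:rigid}
\alpha(x)=\alpha^*(x)\iff\beta(y)=\beta^*(y).
\end{equation}

A \emph{progression} is a sequence of one or more points of $A$ with a constant difference $(d,q)$, where $|d|\le2k$ and $1\le q\le2k$. Its \emph{range} on an axis is the smallest real interval containing the coordinates of its points. An interval of rows is \emph{regular} with \emph{period} $q\le2k$ if its points in each residue class modulo $q$ form a progression. Single rows and subintervals of regular intervals are regular.

Starting at a row $y$, we can greedily take $N$ consecutive regular intervals upwards, each as long as possible, and likewise $N$ intervals downwards. Let $T_N(y)$ be their union. If an interval $J\ni y$ is a union of $N$ regular intervals, then $J\subseteq T_N(y)$. Moreover, $T_{N+1}(y)$ then extends beyond $J$ at both ends, except where $J$ reaches $1$ or $m$.

We need the following form of the periodicity lemma of Fine and Wilf~\cite{FW}.

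\begin{lemma}\label{lem:fw}
If $J$ is regular with smallest period $q$, and a subinterval of $J$ with at least $8k$ rows has period $q'$, then $q$ divides $q'$.
\end{lemma}

\begin{proof}
Extend $x_A$ from $J$ to a sequence $\tilde x$ on $\mathbb Z$ that is affine on each residue class modulo $q$. With $E$ denoting the shift operator, $(E^q-1)^2\tilde x=0$. The sequence $(E^{q'}-1)^2\tilde x$ obeys the same recurrence of order $2q$, and vanishes at $8k-2q'\ge2q$ consecutive places, so it is zero. Therefore $\tilde x$ is annihilated by the greatest common divisor of the two polynomials, which is $(E^g-1)^2$ for $g=\gcd(q,q')$. So $\tilde x$ is affine on the classes modulo $g$, with differences no larger in absolute value than modulo $q$. Thus $J$ has period $g$, and $g=q$.
\qed
\end{proof}

\section{The algorithm}\label{sec:algorithm}

We first describe where a guess $h=(\alpha,\beta)$ can differ from $f$. A row $y$ is \emph{critical} for $h$ if $y$ is within distance $2k$ of a border of $\beta$ or $\beta^*$, or $x_A(y)$ is within distance $2k$ of a border of $\alpha$ or $\alpha^*$. There are at most
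\[ C=8(3k+1)(4k+1) \]
critical rows. Around a point in a non-critical row, all four functions are constant integers up to distance $2k$.

\begin{lemma}\label{lem:regular}
Let $J$ be an interval of rows satisfied by $h$, with $\beta\ne\beta^*$ throughout $J$. Then $J$ is a union of at most $2C+1$ regular intervals. If $J$ has no critical row, then $\Delta=\beta^*-\beta$ is constant on $J$, the interval $J$ has period $|\Delta|$, and for every $(x,y)\in A$ with $y\in J$ we have
$(x-\alpha^*(x)+\alpha(x),\,y-\Delta)\in A$.
\end{lemma}

\begin{proof}
The first claim follows from the second, so let $J$ have no critical row. Take $(x,y)\in A$ with $y\in J$, and let $(x',y')$ be the point of $A$ in the row $y'=y-\Delta$. Then $\beta^*(y')=\beta^*(y)$, so $f$ maps $(x',y')$ to the point of $B$ in the row $y+\beta(y)$. As $h$ satisfies $y$, this point lies in the column $x+\alpha(x)$. Hence $x'+\alpha^*(x')=x+\alpha(x)$. It follows that $|x'-x|\le2k$, so $\alpha$ and $\alpha^*$ take the same values at $x'$ as at $x$. This gives $x'=x-\alpha^*(x)+\alpha(x)$. It also shows that if $y'\in J$, then the next step, from $(x',y')$, uses the same vector.
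\qed
\end{proof}

The algorithm accesses $A$ and $B$ through the following structure.

\begin{lemma}\label{lem:queries}
After $\bigo(m\log m+km)$ preprocessing, the following queries take $\poly(k,\log m)$ time each.
\begin{enumerate}
\item Find the longest regular interval starting or ending at a given row, or the smallest period of a given regular interval.
\item Given a column and a union $V$ of $\poly(k)$ intervals of rows, find the nearest column on a given side whose point lies outside the rows $V$.
\item Given a guess and an interval of rows, find an unsatisfied row in the interval or report that there is none.
\end{enumerate}
Removing the first element of $b$ and appending a new one takes $\bigo(\log m)$ time. The third query is Monte Carlo, with error probability $n^{-c}$ for any chosen constant $c$. It can also be answered deterministically in $\poly(k)\,m$ time.
\end{lemma}

\begin{proof}
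For every $q\le2k$, two scans of the rows find the longest intervals with period $q$ that start and end at each row. This handles the first query. Choose a sufficiently large prime $\rho=n^{\bigo(1)}$ and a random $r\in\mathbb Z_\rho\setminus\{0\}$. Build a static range tree on $A$ that returns the sums of $1$, $r^y$ and $xr^y$ over any rectangle in $\bigo(\log^2m)$ time. The second query is a binary search using the counts.

The elements of $b$ are kept in a balanced tree ordered by value. A node stores the size of its subtree and the sum of $ir^j$ over the elements of the subtree, where $i$ is the index of the element in the text and $j$ is its rank within the subtree. With precomputed powers of $r$ and their prefix sums, an update takes $\bigo(\log m)$ time. So does computing $x_B(y)$, or the sum of $x_B(y)r^y$ over an interval, after subtracting the offset of the window.

In the third query, we directly check the $\poly(k)$ rows $y$ for which $\beta(y)=\bot$, $\alpha(x_A(y))=\bot$ or $y+\beta(y)\notin[m']$. The other rows form $\poly(k)$ intervals $J$ on which $\beta$ has a constant value $v$. All rows of $J$ are satisfied iff
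\[ \sum_{y\in J}\bigl(x_A(y)+\alpha(x_A(y))\bigr)r^{y+v}=\sum_{y\in J}x_B(y+v)\,r^{y+v} \]
holds as an identity of polynomials in $r$. The left side is evaluated with $\bigo(k)$ rectangle sums, and a false identity passes with probability at most $m'/(\rho-1)$. A binary search locates an unsatisfied row. The deterministic version simply scans all rows.
\qed
\end{proof}

From now on we assume that all queries are answered correctly. We will twice use the fact that if a test succeeds for all arguments up to some value, then binary search ends at a successful argument no smaller than that value, whether or not the test is monotone.

The first stage of the algorithm builds a guess that fails only on a few progressions. Given the shifts of the rows, the shifts of the columns can be learned from counterexamples.

\begin{lemma}\label{lem:learn}
Let $\beta$ be a shift function without $\bot$, and let $Y$ be a union of $\poly(k)$ intervals of rows. In $\poly(k,\log m)$ time we can find either a shift function $\alpha$ such that $(\alpha,\beta)$ satisfies all rows of $Y$, or at most $2k+2$ rows of $Y$ such that, for every solution, $\beta\ne\beta^*$ on one of them.
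\end{lemma}

\begin{proof}
A row $y\in Y$ \emph{demands} the shift $x_B(y+\beta(y))-x_A(y)$ for the column $x_A(y)$. We maintain a sample of columns together with their demands. A \emph{change} is a pair of neighbouring sampled columns with different demands. Let $\alpha(x)$ be the demand of the sampled column nearest to $x$, or $0$ if the sample is empty.

If $(\alpha,\beta)$ satisfies $Y$, we return $\alpha$. Otherwise we find an unsatisfied row $y\in Y$. If its demand is undefined or outside $[-k,k]$, we return $y$. If not, we add its column to the sample. As soon as there are more than $2k$ changes, we return the rows of $2k+2$ sampled columns in which consecutive demands differ. Where $\beta=\beta^*$ the demands are values of $\alpha^*$, and the integer values of $\alpha^*$ change at most $2k$ times. So the output is correct.

Every new column after the first disagrees with its nearest sampled neighbour. Hence it either increases the number of changes, or replaces one change by another of at most half the width. The sum of the binary logarithms of the widths grows by at most $2\log m$ in the former case, and drops by at least $1$ in the latter. Thus there are $\bigo(k\log m)$ iterations.
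\qed
\end{proof}

\begin{lemma}\label{lem:initial}
In $\poly(k,\log m)$ time we can either conclude that there is no solution, or find a union $W$ of $\poly(k)$ regular intervals and a guess satisfying all rows outside $W$.
\end{lemma}

\begin{proof}
We split the rows into blocks from the bottom up. Let $y_0$ be the first row not yet in a block. For each $v\in[-k,k]$, we binary search for a row $y_1$ such that Lemma~\ref{lem:learn} returns a shift function for $Y=[y_0,y_1]$ and $\beta\equiv v$. The longest interval found becomes the next block, and we set $\beta_0$ to the corresponding $v$ on it. If there is no such interval, then $\{y_0\}$ becomes a block with $\beta_0(y_0)=0$, and we put $y_0$ into $W$. A block that starts in an integer piece of $\beta^*$ reaches the end of this piece, and $\beta^*$ removes at most $k$ rows. So we can reject if there are more than $3k+1$ blocks.

The blocks and the pieces of $\beta^*$ together divide the rows into at most $6k+1$ intervals. Call such an interval \emph{wrong} if $\beta_0\ne\beta^*$ on it and it is not already in $W$. The guess found for its block satisfies all its rows. By Lemma~\ref{lem:regular}, a wrong interval is therefore contained in $T_{2C+1}(y)$ for each of its rows $y$.

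Now apply Lemma~\ref{lem:learn} to $\beta_0$ and the rows outside $W$. If it returns a shift function, we are done. Otherwise we add $T_{2C+1}(y)$ to $W$ for every returned row $y$, and repeat. Each repetition absorbs a new wrong interval, so we can reject after more than $6k+1$ of them.
\qed
\end{proof}

The set $W$ stays fixed from now on. The second stage maintains a guess $h=(\alpha,\beta)$ and a row $\sigma$. A row is \emph{active} if it lies outside $W$ or below $\sigma$, and the invariant is that $h$ satisfies all active rows. Given a target row $\tau\ge\sigma$, we want a pair of alignments that satisfies the active rows and also all rows up to $\tau$. Lemmas~\ref{lem:segments}--\ref{lem:extend} find one under the following promise, where $f$ itself plays the role of the guess in the definition of a critical row:
\begin{equation}\label{eq:promise}
\text{no row $y$ with $\sigma\le y<\tau$ is critical for $f$.}
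\end{equation}

Let $W$ consist of $w$ regular intervals, and put
\[ N=w+(w+1)(2C+1),\qquad R=16k^2(C+1). \]
Let $Z$ be a set of $\bigo(k)$ rows and columns, called \emph{representatives}. It always contains the rows $\sigma$ and $\tau$ and all borders of $h$, and hence $1$ and $m$ on both axes. Let $V$ be the union of $W$ and the intervals $T_{N+1}(y)$ for all rows $y\in Z$. The rows of $V$, the points in these rows, and the columns of these points are called \emph{explicit}.

We cut $V$ at the ends of all the regular intervals it is made of, and on both sides of every representative row. This partitions $V$ into $\poly(k)$ regular intervals, called \emph{strips}. In a strip, either all rows are active or none is.

\begin{lemma}\label{lem:segments}
In $\poly(k,\log m)$ time we can partition the explicit points into $\poly(k)$ progressions, called \emph{segments}, with the following properties.
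\begin{enumerate}
\item Every segment lies in one strip, and its row step is the smallest period of this strip.
\item A segment with more than one point has no representative in either of its ranges.
\item If $P$ is an active segment and $u,v\in[-k,k]$, then $P+(u,v)$ is either contained in $B$ or disjoint from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a strip with smallest period $q$. For each of its progressions and each representative column in the range of the progression, mark the rows of the nearest point at or to the left of this column and of the nearest point at or to its right. Let $J$ be a maximal interval of unmarked rows of the strip. All borders of $h$ are representatives, so $\beta$ is constant on $J$ and $\alpha$ is constant on each progression of $J$.

If $J$ is active, mark its first $2k$ and last $2k$ rows. If any rows remain, the value of $\beta$ on $J$ is an integer $v_0$. For a remaining row $y$ and $v\in[-k,k]$, the row $y'=y+v-v_0$ lies in $J$ and is satisfied by $h$. Therefore
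\[ x_B(y+v)=x_A(y')+\alpha(x_A(y')), \]
which is a known affine function of $y$ on each residue class modulo $q$. So for each class and each $(u,v)$, the equation $x_B(y+v)=x_A(y)+u$ holds at all remaining rows of the class, at none, or at exactly one. In the last case we mark this one row.

Finally, each marked row becomes a segment with one point, and each maximal interval of unmarked rows is split into its residue classes modulo $q$.
\qed
\end{proof}

The \emph{landmarks} of $Z$ are all positions within distance $R$ of one of the following:
\begin{itemize}
\item a representative;
\item the row or the column of an endpoint of a segment;
\item the row or the column of a non-explicit point that is the nearest one at or to the left of, or at or to the right of, some representative column.
\end{itemize}
There are $\poly(k)$ landmarks, and we can compute them in $\poly(k,\log m)$ time. Both ends of every $T_{N+1}(y)$ with $y\in Z$ are landmarks, because they are ends of strips.

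The cuts of $h$ and $f$ together divide each axis into at most $6k+1$ \emph{cells}. A cell is \emph{still} if $h$ and $f$ have the same value on it, and \emph{moved} otherwise. It is \emph{represented} if it contains a representative. We call $Z$ \emph{closed} if every landmark lies in a represented cell.

\begin{lemma}\label{lem:closed}
In $k^{\bigo(k)}\polylog m$ time we can list $k^{\bigo(k)}$ sets $Z$, one of which is closed if a solution exists.
\end{lemma}

\begin{proof}
Start with the borders of $h$ and the rows $\sigma,\tau$. Branch on adding any one landmark of the current set, recompute the landmarks, and continue up to depth $12k+2$. List all the sets encountered. Some branch adds a landmark from an unrepresented cell for as long as one exists, and there are at most $12k+2$ cells.
\qed
\end{proof}

Let $Z$ be closed. A \emph{hole} is a maximal union of consecutive unrepresented cells. It lies between two represented cells and contains no landmark. A hole is \emph{dropped} if both these cells are still. The \emph{hybrid} $h'$ is equal to $h$ on the dropped holes and to $f$ everywhere else.

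\begin{lemma}\label{lem:hybrid}
Assume that $Z$ is closed and that~\eqref{eq:promise} holds. Then $h'$ is a pair of alignments whose values and cuts are among those of $f$, and:
\begin{enumerate}
\item every cut of $h'$ lies between two landmarks such that all positions strictly between them are explicit;
\item $h'$ satisfies all active rows;
\item if an inactive segment has a point in a row at most $\tau$, then $h'$ satisfies all its points and has no cut in its ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
Every cut of $h$ lies between two adjacent representatives. Hence $h$ is constant from the last representative before a hole to the first one after it. These two are more than $R$ apart, so the constant is not $\bot$. It also follows that every hole is a union of pieces of $f$. On a dropped hole, $h'$ replaces $f$ by the integer value that $f$ has on both sides of the hole. This keeps the map increasing, and creates no new cuts or unmatched elements. So $h'$ is a pair of alignments.

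We next prove the following claim. Let $K$ be a moved cell with a representative $z_0$, and let $K^+$ be $K$ together with the holes adjacent to it. Then all positions of $K^+$ are explicit, and every cut inside $K^+$ or at its ends lies between two landmarks as in the first statement.

Suppose that $K$ consists of rows. Its rows outside $W$ form at most $w+1$ intervals satisfied by $h$. By Lemma~\ref{lem:regular}, $K$ is a union of at most $N$ regular intervals. So each end of $T_{N+1}(z_0)\subseteq V$ lies beyond $K$ or is an end of the axis. Being a landmark, it is not in a hole. This proves the claim for rows.

Suppose that $K$ consists of columns. Let $(x_1,y_1)$ be the nearest non-explicit point with $x_1\ge z_0$. It lies outside $W$, so $h$ satisfies it. If $x_1\in K$, then by~\eqref{eq:rigid} the row $y_1$ is in a moved cell. This cell is represented because $y_1$ is a landmark, so $y_1$ is explicit by the claim for rows, a contradiction. Thus $x_1$ lies beyond $K$, and as a landmark it lies beyond $K^+$. All columns from $z_0$ to $x_1-1$ are explicit. If there is no such point, then all columns from $z_0$ to the landmark $m$ are explicit. The left side is symmetric, and the claim follows.

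Every moved cell outside the dropped holes is part of some $K^+$. A cut of $h'$ is either a cut of $h$, and then lies between two adjacent representatives, or is an end of such a cell. This gives the first statement. Moreover, $h'$ differs from $h$ only at explicit positions, so it satisfies all non-explicit points.

Consider an active segment $P$. If $P$ is a single point, then its coordinates are landmarks, and $h'=f$ there. Otherwise, on each axis, the range of $P$ contains no representative and its two ends lie in represented cells. Hence the range is covered by these one or two cells and at most one hole, which lies between them. If the range meets no dropped hole on either axis, then $h'=f$ on $P$. If it meets a dropped hole on one axis, then both endpoints of $P$ are in still cells on that axis. By~\eqref{eq:rigid}, they are in still cells on the other axis too. Then both ranges are covered by still cells and dropped holes, so $h'=h$ on $P$. In all cases $P$ is satisfied, which proves the second statement.

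Finally, let $P$ be an inactive segment with a point in a row at most $\tau$. A single point is handled as before. Otherwise all rows of $P$ lie strictly between the representatives $\sigma$ and $\tau$. By~\eqref{eq:promise}, consecutive points of $P$ lie in the same pieces of $f$ on both axes. So each range of $P$ is inside one piece of $f$. This piece contains a landmark, hence is disjoint from the holes, and $h'=f$ on it.
\qed
\end{proof}

It remains to find $h'$, or a guess that is equally good. Call a cut $z$ \emph{pinned} if both $z-\frac12$ and $z+\frac12$ are landmarks. Any other cut may be deep inside several segments, and then its residues modulo their steps matter. The least common multiple of arbitrary steps could be exponential in $k$. The next lemma shows that here it is small.

\begin{lemma}\label{lem:modulus}
For every cut $z$ of $h'$ that is not pinned, there is a positive integer $\mu(z)\le4k^2$ divisible by the step, on the axis of $z$, of every active segment whose range contains $z$.
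\end{lemma}

\begin{proof}
If $z$ is a cut between rows, then all these segments lie in one strip, and we take its smallest period. So let $z$ be a cut between columns. Let $K_1$ and $K_2$ be the cells of the nearest representatives to its left and to its right. Define $\mu(z)$ as the product of $|\alpha^*-\alpha|$ over those of $K_1,K_2$ on which this is a nonzero integer.

Let $P$ be an active segment with difference $(d,q)$ whose range contains $z$. The range lies strictly between the two representatives, so $z$ is not a cut of $h$. The ends of the range are in represented cells, and $z$ is a cut of $f$. So the left end $x_0$ is in $K_1$ and the right end is in $K_2$. If both cells were still, then $h'$ would be equal to $h$ between the two representatives and would have no cut at $z$. By symmetry, assume that $K_1$ is moved.

Since $z$ is not pinned, the landmarks $x_0,\ldots,x_0+R$ lie to the left of $z$, and hence in $K_1$. These columns contain more than $R/(2k)=8k(C+1)$ consecutive points of $P$. The rows spanned by these points are active, and they include an interval $J$ of $8k$ rows that are not critical for $h$. The interval $J$ contains a point of $P$, so by~\eqref{eq:rigid} the constant $\Delta=\beta^*-\beta$ on $J$ is nonzero. By Lemma~\ref{lem:regular}, $J$ has period $|\Delta|$. By Lemma~\ref{lem:fw} applied to the strip of $P$, $q$ divides $\Delta$.

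Take a point $(x,y)$ of $P$ in the middle $4k$ rows of $J$. By Lemma~\ref{lem:regular}, the point $(x-\alpha^*(x)+\alpha(x),y-\Delta)$ belongs to $A$. Its row is in $J$ and is congruent to $y$ modulo $q$, so it belongs to $P$. Therefore $d$ divides $\alpha^*(x)-\alpha(x)$, and $x\in K_1$.
\qed
\end{proof}

We use two known facts. First, $H$ affine functions on $\mathbb R^D$ take at most $(2H+1)^D$ distinct vectors of signs. Second, an integer solution of a system of linear inequalities with $D$ variables and encoding length $L$ can be found, if one exists, in $D^{\bigo(D)}L^{\bigo(1)}$ time~\cite{Kannan}.

\begin{lemma}\label{lem:extend}
In $k^{\bigo(k)}\polylog m$ time we can list $k^{\bigo(k)}$ guesses with the following property. If a solution exists and~\eqref{eq:promise} holds, then one of them is a pair of alignments that satisfies all active rows and all rows up to $\tau$.
\end{lemma}

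\begin{proof}
We go through all sets $Z$ from Lemma~\ref{lem:closed}. For each of them, we try every choice of the sequences of values of the pieces on both axes. The unknowns are now the at most $6k$ cuts. For each cut $z$, we also try every modulus $\mu\le4k^2$ and every residue of $\lfloor z\rfloor$ modulo $\mu$. There are $k^{\bigo(k)}$ such choices.

For a segment $P$ with first point $(x_P,y_P)$, difference $(d,q)$ and at least two points, define $\lambda_P(z)=(z-x_P)/d$ if $z$ is a cut between columns, and $\lambda_P(z)=(z-y_P)/q$ if it is a cut between rows. Consider the following $\poly(k)$ affine functions of the cuts:
\begin{enumerate}
\item[(i)] $z-\ell$, for a cut $z$ and a landmark $\ell$ on the same axis;
\item[(ii)] $z-z'-c$, for cuts $z,z'$ on the same axis and $c\in\{0,\ldots,k\}$;
\item[(iii)] $\lambda_P(z)-\lambda_P(z')-c$, for any such $P$, any cuts $z,z'$, and any multiple $c\in(-1,1)$ of $1/(2|d|q)$.
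\end{enumerate}
For every vector of their signs that is realized by cuts with the chosen residues, we find one realization, and list it if it is a guess. To enumerate these vectors, we add the functions one at a time and keep only the feasible prefixes. Each feasibility test is an integer program with at most $6k$ variables and encoding length $\poly(k)\log m$. At every moment there are $k^{\bigo(k)}$ feasible prefixes, so the time is as claimed.

Now take a closed $Z$, the values of the pieces of $h'$, the moduli from Lemma~\ref{lem:modulus} (or $1$ for pinned cuts), and the residues and signs of $h'$. Let $g$ be the realization that we find. By~(i), every cut of $g$ is on the same side of every landmark as the corresponding cut of $h'$, and the pinned cuts coincide. Together with~(ii), this shows that the corresponding $\bot$-pieces have equal lengths. So $g$ is a pair of alignments.

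By the first statement of Lemma~\ref{lem:hybrid}, $g$ and $h'$ agree at all non-explicit positions. They also agree at all landmarks, and thus on all one-point segments. By the third statement, they agree on the inactive segments up to the row $\tau$. So $g$ satisfies all these points.

It remains to consider an active segment $P$ with more than one point. The same cuts lie before, inside and after its ranges in $g$ as in $h'$. Number the points of $P$ from $0$. A cut $z$ inside a range separates the points with numbers up to $\lfloor\lambda_P(z)\rfloor$ from the others. This cut is pinned, or its modulus is divisible by the step of $P$, so the fractional part $\{\lambda_P(z)\}$ is the same in $g$ and $h'$. For two such cuts,
\[ \lfloor\lambda_P(z)\rfloor-\lfloor\lambda_P(z')\rfloor=\lambda_P(z)-\lambda_P(z')-c,\qquad c=\{\lambda_P(z)\}-\{\lambda_P(z')\}. \]
By~(iii), the sign of this difference is the same in $g$ and $h'$. Hence a walk along $P$ crosses the cuts in the same order, and in the same simultaneous groups, in both guesses. So every pair of values that $g$ uses at a point of $P$ is used by $h'$ at some point of $P$, which $h'$ satisfies. By the third property in Lemma~\ref{lem:segments}, a pair of integers that works for one point of $P$ works for all of them, and $(\bot,\bot)$ works everywhere. Thus $g$ satisfies $P$.
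\qed
\end{proof}

\begin{theorem}\label{thm:main}
Order-preserving pattern matching with $k$ errors, for a text of length $n$ and a pattern of length $m$, can be solved with high probability in $k^{\bigo(k)}\,n\polylog m$ time.
\end{theorem}

\begin{proof}
Let $a$ be the pattern and $b$ the current fragment of the text, maintained by Lemma~\ref{lem:queries}. For each fragment, we compute $W$ and $h$ by Lemma~\ref{lem:initial} and set $\sigma=1$. We then proceed in rounds.

A target $\tau$ is \emph{successful} if the list from Lemma~\ref{lem:extend} contains a pair of alignments $g$ that satisfies all rows outside $W$ and all rows up to $\tau$. Each listed guess is checked with $\poly(k)$ queries. In a round, we binary search for a successful $\tau\in[\sigma,m]$, and then replace $h$ by $g$ and $\sigma$ by $\tau+1$. This preserves the invariant. If $\sigma$ reaches $m+1$, then $h$ is a solution, and we report an occurrence by Lemma~\ref{lem:solution}. We reject if a round finds no successful target, or if $C$ rounds do not suffice.

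Suppose that a solution $f$ exists. Let $\tau^*\ge\sigma$ be the first row that is critical for $f$, which exists because $m$ is a border. All targets in $[\sigma,\tau^*]$ meet~\eqref{eq:promise}, so they are successful, and the round ends with $\tau\ge\tau^*$. Every round thus passes one of the at most $C$ critical rows, and the occurrence is reported. One fragment takes $k^{\bigo(k)}\polylog m$ time.

If $m\le k^k$, we answer all queries deterministically within the same bound. Otherwise there are $n^{\bigo(1)}$ queries in total. As long as the answers are correct, the queries asked do not depend on the random choice in Lemma~\ref{lem:queries}, so a union bound applies.
\qed
\end{proof}

\begin{theorem}\label{thm:pair}
For sequences $a,b$ of length at most $m$, we can decide whether $a\approx_k b$ with high probability in $\bigo(m\log m)+k^{\bigo(k)}$ time, and deterministically in $k^{\bigo(k)}m\polylog m$ time. In particular, these bounds apply to deciding whether a permutation of length $m$ contains a given pattern of length $m-k$.
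\end{theorem}

\begin{proof}
We reject if the lengths differ by more than $k$, and otherwise run the above procedure once. With fingerprints it takes $\bigo(m\log m+km)+k^{\bigo(k)}\polylog m$ time. The first bound follows from $km\le m\log m+k2^k$ and $uv\le u^2+v^2$. The second follows by answering all queries deterministically. If the lengths differ by exactly $k$, then nothing can be removed from the shorter sequence, which gives the last claim.
\qed
\end{proof}

\section{Allowing repeated elements}\label{sec:ties}

Breaking ties by position would create false occurrences. Instead we break them in both directions at once. Let $\hat a$ be obtained from $a$ by replacing every $a_i$ with the two consecutive elements $(a_i,0,-i)$ and $(a_i,1,i)$, compared lexicographically. All elements of $\hat a$ are distinct. Call a solution for $\hat a$ and $\hat b$ \emph{paired} if all integer values of its column alignment are even, and $\lfloor z\rfloor$ is even for every cut $z$ of this alignment.

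\begin{lemma}\label{lem:paired}
$a\approx_k b$ iff $\hat a$ and $\hat b$ have a paired solution for the parameter $2k$.
\end{lemma}

\begin{proof}
For $i<j$, the first copy of $a_i$ is smaller than the first copy of $a_j$ iff $a_i<a_j$, and the same holds for the second copies iff $a_i\le a_j$. Conversely, every comparison between copies is determined by the order of the indices and the comparison of $a_i$ with $a_j$. So two subsequences are order-isomorphic iff their doubled versions are. A paired solution is precisely one that removes whole pairs and maps pairs onto pairs.
\qed
\end{proof}

We run the algorithm on the doubled sequences with the parameter $2k$, and with two changes. A target is successful only if the column alignment of $g$ meets the above parity conditions, and the moduli in Lemma~\ref{lem:extend} may be twice as large.

Section~\ref{section:dummy-free} is not affected otherwise, since the solution $f$ fixed for the analysis was arbitrary and we can choose it to be paired. The values and cuts of the hybrid are among those of $f$, so the hybrid meets the parity conditions. If we double all its moduli, the guess $g$ found in Lemma~\ref{lem:extend} meets them too. For pattern matching, we double the whole text once and consider only the fragments starting at odd positions. Thus Theorems~\ref{thm:main} and~\ref{thm:pair} hold for arbitrary sequences.

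\section{A lower bound}\label{sec:lower}

The NP-hardness of the problem is due to Bose, Buss and Lubiw~\cite{Bose}. For completeness, we give a reduction of linear size. It uses the familiar method of selecting bands by marker points, as in~\cite{Bose,BKM}.

\begin{proposition}
Unless ETH fails, $a\approx_k b$ cannot be decided in $2^{o(k)}m^{\bigo(1)}$ time, even for two sequences of the same length $m$.
\end{proposition}

\begin{proof}
Under ETH, 3-colouring of a graph with $s$ vertices and edges in total cannot be solved in $2^{o(s)}$ time~\cite{IPZ}. We describe two permutations as sets of points.

The text has a horizontal band $(v,c)$ for every vertex $v$ and colour $c$, ordered by $v$. It has a vertical band $(e,c,c')$ for every edge $e$ and colours $c\ne c'$, ordered by $e$. Every band is delimited by an increasing pair of markers. The markers of horizontal bands lie to the left of all other points, and those of vertical bands lie below all other points. Pairs belonging to the same vertex, or to the same edge, are arranged decreasingly. Pairs of different vertices, or of different edges, are arranged increasingly. For $e=uv$ with $u<v$, the band $(e,c,c')$ contains a point in the band $(u,c)$ followed by a point in the band $(v,c')$. Inside a horizontal band the points increase. Finally, an increasing sequence called the anchor, longer than the rest of the text, lies to the left of all vertical bands, below all horizontal bands, and between the two groups of markers in both coordinates.

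The pattern is built in the same way, with the same anchor, but with a single band for each vertex and for each edge. A proper colouring clearly gives an occurrence of the pattern.

In any occurrence, some point of the anchor is mapped into the anchor. This forces each group of markers into the corresponding group of the text. As the markers of a group increase in the pattern, they select exactly one band for each vertex and for each edge. The two points of an edge must be mapped into the selected bands. So the colours selected for its endpoints are those of its vertical band, and they differ.

Both lengths are $\bigo(s)$, and so is their difference $k$. Repeat the last element of the pattern $k$ more times. The text has no repetitions, so the two resulting sequences of equal length are related by $\approx_k$ iff the original pattern occurs in the text.
\qed
\end{proof}

\section{Conclusions}

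Order-preserving pattern matching with $k$ errors can be solved in near-linear time for every fixed $k$. Our bound of $k^{\bigo(k)}\,n\polylog m$ differs from the $\bigo(nf(k))$ asked for in~\cite{GU} by a polylogarithmic factor, and it relies on randomization. It would be interesting to remove either of the two. Randomness is used only to check a guess against the sliding window. The other remaining question is whether the dependence on $k$ can be lowered to $2^{\bigo(k)}$, which would be optimal under ETH. We do not know this even for a single pair of permutations of length $\poly(k)$.

\end{document}
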